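# Optimal success probability of photonic state-preparation gadgets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how often a Gaussian circuit followed by photon counting can herald an arbitrary superposition of the first $n+1$ Fock states. We construct a circuit, with no feed-forward and a single accepted pattern, that prepares any such state with unit fidelity and probability at least $2^{-\sqrt{2n}-O(n^{1/3})}$. We then show that for almost every target no such circuit exceeds $2^{-\sqrt{2n}+3/2}$, whatever its number of modes, squeezing or pattern. The optimal decay is therefore subexponential, and its leading exponent is known exactly. By comparison, $n$ successive photon subtractions succeed with probability at most $2^{-n}$. The upper bounds follow from a sharp inequality: in any Gaussian state, a pattern with $m$ nonzero counts has probability at most $2^{-m}$. We apply the results to resource farms and gate teleportation.

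## I. Introduction

Gaussian states of light are available on demand, but universal computation with continuous variables also needs non-Gaussian resource states [1,2]. In optics these states are heralded, and the heralding probability sets the size of the machine.

Any superposition of $|0\rangle,\dots,|n\rangle$ can be assembled by $n$ photon additions or subtractions [3,4], each of which costs probability. Sabapathy, Qi, Izaac and Weedbrook [5] replaced this sequence by a *gadget*, a multimode Gaussian state measured with photon-number-resolving (PNR) detectors. For $n=3$ they found numerically that three modes give a weak cubic phase state with near-perfect fidelity and probability above $1\%$. Their gadget also reached random targets with $n=3$.

Later work has followed two directions. The first asks which states can be reached. Su, Myers and Sabapathy [6] counted the parameters of a gadget, and Fernández *et al.* [7] proved that the count is attained for generic targets of definite parity. Exact schemes are also known for multimode targets [8]. The second direction maximizes the probability for a given pattern, mainly over damping parameters that leave the output unchanged [7,9–11]. Power-law decay has been found for special families with a fixed number of detectors [10,11], but a general target needs a growing number of detectors. To our knowledge, no subexponential probability has been proved for general targets, and the optimal decay was not known.

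We show that it is $2^{-(1+o(1))\sqrt{2n}}$. A general target needs about $\sqrt{2n}$ detectors to fire, and we prove that each one costs at least a factor of two. Twin beams pay exactly this price, and we show that the whole target can be stored in weak couplings between them. The square-root saving resembles the one known for $T$ gates in qubit state preparation [12].

Sec. II fixes the model and states the results. We build the gadget in Sec. III and prove its optimality in Sec. IV. Sec. V treats resource farms and gates, and Sec. VI discusses the limitations. Technical estimates are proved in Appendices A and B.

## II. Quantum gadgets and their success probability

A gadget is a pure Gaussian state of finitely many modes, all but one of which are measured by ideal PNR detectors, with one pattern accepted. Any fixed sequence of Gaussian unitaries and post-selected counts acting on vacuum is a gadget, because the counts can be postponed to the end. This includes projections onto pure Gaussian states. The success probability is the squared norm of the unnormalized output.

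Let $\mathcal H_d$ be the span of $|0\rangle,\dots,|d-1\rangle$. Let $p(\psi)$ be the supremum of the success probability over all gadgets whose output is exactly $|\psi\rangle$. The letter $C$ denotes absolute constants.

**Theorem 1.** *For every $n\ge1$ and every state $\psi\in\mathcal H_{n+1}$,*
$$p(\psi)\ge 2^{-\sqrt{2n}-Cn^{1/3}}. \tag{1}$$
*For almost every state $\psi\in\mathcal H_{n+1}$,*
$$p(\psi)\le 2^{-\sqrt{2n}+3/2}. \tag{2}$$

**Theorem 2.** *In any Gaussian state, pure or mixed, a photon-number pattern with $m$ nonzero entries has probability at most $2^{-m}$.*

We use the Bargmann representation $|j\rangle\leftrightarrow z^j/\sqrt{j!}$, in which a pure Gaussian state is proportional to $\exp(\tfrac12 z^TAz+b^Tz)$. For $b=0$ this function has squared norm $\prod_i(1-\sigma_i^2)^{-1/2}$, where $\sigma_i<1$ are the singular values of $A$. We set $\hbar=2$, so the vacuum has unit covariance matrix. Standard facts about Gaussian states can be found in Ref. [13].

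## III. An architecture for arbitrary states

The gadget has three parts. A *source* writes the target into the amplitudes of six-photon states. A *dictionary* transfers these amplitudes to a small register of qubits. A *decoder* converts the register into a single mode. Only the source depends on the target.

### A. Programmable twin-beam source

Fix $k\ge2$. The source has $m=2k^3$ *counter modes* $u=(g,s,i,j)$, where $g,i,j\in\{1,\dots,k\}$ and $s=\pm$, with Bargmann variables $t_u$. We call $g$ the group of $u$, and $u'=(g,-s,j,i)$ its twin. There are also $4k^2$ *tag modes* with variables $z_{g,s,i}$ and $\tilde z_{g,s,i}$. Put
$$\ell_u=z_{g,s,i}+\tilde z_{g,s,i},\qquad \mu_u=z_{g,s,i}\,z_{g,-s,j}\,\tilde z_{g,-s,j}.$$

Let $\mathcal E$ be the set of unordered pairs $e=\{u,v\}$ of counters in different groups, so that $|\mathcal E|=2k^5(k-1)$. The monomials $\mu_e=\mu_u\mu_v$ are distinct. Each represents a state $|\mu_e\rangle$ with single photons in six tag modes.

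With $\lambda=1/\sqrt2$ and $\delta=1/(64m)$, the source is the normalized version of
$$G_c=\exp\Big(\lambda\sum_{\{u,u'\}}t_ut_{u'}+\delta\sum_u t_u\ell_u+\sum_{\{u,v\}\in\mathcal E}c_{uv}t_ut_v\Big), \tag{3}$$
where $c\in\mathbb C^{\mathcal E}$ has Euclidean norm $\|c\|\le\delta$. Every counter is post-selected on one photon. Write the coefficient of $\mu_e\prod_u t_u$ in $G_c$ as $\lambda^{m/2}\Psi_e(c)$. We show that the vector $\Psi(c)$ can point in any direction.

*Normalization.* Regard the last two sums in Eq. (3) as a perturbation. The moduli of its coefficients add up to $W\le 2m\delta+m\|c\|\le3/64$, so it changes the Bargmann matrix by at most $2W<0.1$ in trace norm. The unperturbed matrix has $m$ singular values $\lambda$, and the rest vanish. By Mirsky's inequality [14], the singular values move by less than $0.1$ in total. The function $-\frac12\ln(1-\sigma^2)$ has slope below 3 on $[0,0.81]$, so
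$$\|G_c\|^2\le e^{0.3}\,2^{m/2}\le 2^{m/2+1}. \tag{4}$$

*Linear term.* At $c=0$ the coefficient of $\prod_ut_u$ is
$$\prod_{\{w,w'\}}(\lambda+\delta^2\ell_w\ell_{w'}).$$
It is even in the tags of each group, whereas $\mu_e$ is odd in two groups. Hence $\Psi(0)=0$.

Differentiating with respect to $c_{ab}$ replaces the factors of $\{a,a'\}$ and $\{b,b'\}$ by $\delta\ell_{a'}$ and $\delta\ell_{b'}$. By parity, the result contains $\mu_u\mu_v$ only if $a,b$ lie in the groups of $u,v$. Labelling them in that order,
$$\frac{\partial\Psi_{uv}}{\partial c_{ab}}(0)=\lambda^{-4}\delta^6\,T_{ua}T_{vb}.$$
Here $T_{ua}$ is the coefficient of $\mu_u$ in $\ell_{a'}\sum\ell_w\ell_{w'}$, the sum running over the twin pairs of the group other than $\{a,a'\}$.

A term contains $\mu_u$ exactly when $\{w,w'\}=\{u,u'\}$ and $\ell_{a'}=\ell_{u'}$, and the coefficient is then 2. So $T_{ua}=2$ if $a\ne u$ and they differ only in the index $i$, and $T_{ua}=0$ otherwise. Thus $T$ is a direct sum of $k\times k$ blocks with eigenvalues $2(k-1)$ and $-2$. The Jacobian $J=\Psi'(0)$ has one block $4\delta^6\,T\otimes T$ for each pair of groups, which gives
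$$\|J^{-1}\|\le\delta^{-6}/16. \tag{5}$$

*Higher terms.* A product of $l$ perturbation terms contains at most $2l$ counter variables. Twin terms complete it to $\prod_ut_u$ in at most one way, and they contribute at most $\lambda^{m/2-l}$. Hence $\sum_e|\Psi_e(c)|\le e^{W/\lambda}\le2$ for $\|c\|\le\delta$. Cauchy's estimates along complex lines then give
$$\|\Psi(c)-Jc\|\le4\|c\|^2/\delta^2\qquad\text{for }\|c\|\le\delta/2. \tag{6}$$

Let $y\in\mathbb C^{\mathcal E}$ be any unit vector. By Eqs. (5) and (6), the continuous map
$$c\mapsto J^{-1}\big[\delta^{14}y-\Psi(c)+Jc\big]$$
sends the ball $\|c\|\le\delta^8$ into itself. By Brouwer's theorem it has a fixed point, at which $\Psi(c)=\delta^{14}y$ exactly. Using Eq. (4), the post-selected source has amplitude $\theta y_e$ on $|\mu_e\rangle$, with
$$\theta^2\ge 2^{-m-1}(64m)^{-28}. \tag{7}$$
The other components of the tag state will be removed by the dictionary.

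### B. Decoder

Here a qubit is a mode holding zero or one photon. For $N\ge2$ we define a *doubling stage*, which acts on a signal in $\mathcal H_N$ and one qubit. Put $\tau=1-1/N$.

First, apply a two-mode squeezer with $\tanh^2r=\tau$ to the qubit and a vacuum mode, and count $N-1$ photons in the latter. This sends $|j\rangle$ to
$$(1-\tau)^{(j+1)/2}\,\tau^{(N-1)/2}\binom{N-1+j}{j}^{1/2}|N-1+j\rangle .$$
The prefactor is the same for $j=0$ and $j=1$, and it is at least $(eN)^{-1/2}$.

Second, mix this mode with the signal on a balanced beamsplitter and project one output onto a squeezed vacuum. At infinite squeezing this multiplies the two wavefunctions, as in Ref. [15]. The Hermite polynomials of degrees $N-1$ and $N$ have no common zero, so one expects no information to be lost. Appendix A proves this quantitatively at finite squeezing: the stage maps $\mathcal H_N\otimes\mathcal H_2$ onto $\mathcal H_{2N}$, with smallest singular value at least $N^{-C}$.

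To start the recursion, fix $q\ge2$. Send $q-1$ qubits through an interferometer whose first output is their uniform combination, and post-select vacuum on the other outputs. The string $1^j0^{q-1-j}$ becomes $\sqrt{j!}\,(q-1)^{-j/2}|j\rangle$. Follow this by $L$ doubling stages, with $N=q,2q,\dots,2^{L-1}q$.

There are $D=q2^L$ input strings $b_0,\dots,b_{D-1}$, each made of a unary part and $L$ further bits. The decoder $\mathcal D$ maps their span onto $\mathcal H_D$, and
$$\|\mathcal Dv\|\ge q^{-q/2}D^{-CL}\|v\|. \tag{8}$$

### C. Dictionary

Suppose $D\le|\mathcal E|$, and let $e_0,\dots,e_{D-1}$ be the first elements of $\mathcal E$, ordered by their pair of groups and then lexicographically. The dictionary is the fixed state
$$|\Delta\rangle=\sum_{w<D}|\mu_{e_w}\rangle|b_w\rangle,$$
whose first register consists of $4k^2$ new qubits, one for each tag mode.

We prepare it with the dual-rail gates of Knill, Laflamme and Milburn [16]. One-qubit gates are passive. An exact controlled-$Z$ gate succeeds with probability $1/16$ on one fixed pattern, using two ancilla photons. A twin beam heralds each photon with probability $1/4$. Every qubit and every Toffoli gate therefore costs a constant factor.

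Start with a uniform superposition of an index $w$ on $\lceil\log_2D\rceil$ qubits. Reversibly compute the flag $[w<D]$ and the strings $\mu_{e_w}$ and $b_w$. Finding the six occupied positions is arithmetic on $O(\log k)$ bits. Writing them out takes $O(k^2)$ gates, and the unary part takes $O(q\log q)$ gates. The circuit thus has size $S=O(k^2+q\log q)$.

Project the flag onto $|1\rangle$, and project the index and all work qubits onto $|+\rangle$. Every branch receives the same amplitude. Remove the spare rail of each remaining qubit by projecting it onto the coherent state of amplitude 1, whose overlaps with $|0\rangle$ and $|1\rangle$ are equal. The result is $2^{-O(S)}|\Delta\rangle$.

Finally, project each tag mode and its dictionary qubit onto the two-mode squeezed vacuum $\sum_j2^{-(j+1)/2}|j,j\rangle$. This keeps only the tag components $|\mu_{e_w}\rangle$. They all contain six photons, so they all acquire the factor $2^{-2k^2-3}$. The second register is left in
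$$\theta\,2^{-O(S)}\sum_{w<D}y_{e_w}|b_w\rangle. \tag{9}$$

### D. Total probability

Given $n$, take $L=\lfloor\frac56\log_2n\rfloor$ and $q=\lceil(n+1)/2^L\rceil$. Then $2\le q=O(n^{1/6})$ and $n+1\le D\le n+n^{5/6}$. Let $k\ge2$ be the least integer with $2k^5(k-1)\ge D$. Since $k\le(D/2)^{1/6}+2$,
$$m\le\sqrt{2n}+O(n^{1/3}),\qquad S=O(n^{1/3}).$$

For a target $\psi\in\mathcal H_{n+1}$, choose the unit vector $y$ supported on $e_0,\dots,e_{D-1}$ for which Eq. (9) is proportional to $\mathcal D^{-1}\psi$. The decoder then outputs exactly $\psi$. By Eqs. (7)–(9), the probability is at least
$$2^{-m-1}(64m)^{-28}\,2^{-O(S)}\,q^{-q}D^{-2CL}\ge2^{-\sqrt{2n}-O(n^{1/3})}.$$
This proves Eq. (1). The gadget detects $n+O(n^{5/6})$ photons in total, and each squeezer in the circuit has $r\le\frac12\ln n+O(1)$.

## IV. Limits on the success probability

### A. Number of detectors that must fire

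We use the parameter count of Ref. [6]. Consider a gadget whose pattern has $m$ nonzero entries $N_1,\dots,N_m$. The vacuum projections leave a pure Gaussian state of $m+1$ modes, so the output is proportional to
$$e^{a_2z^2+a_1z}\;\partial_{t_1}^{N_1}\cdots\partial_{t_m}^{N_m}\exp\big[\tfrac12t^TAt+(b+zv)^Tt\big]\Big|_{t=0}. \tag{10}$$
This is a nonzero polynomial only if $a_1=a_2=0$. Rescaling the $t_i$, we may take $v\in\{0,1\}^m$.

For each of the countably many choices of pattern and $v$, the first $n+1$ amplitudes are polynomials in $A$, $b$ and an overall factor. These are $1+m(m+3)/2$ complex parameters. If $m(m+3)/2<n$, the outputs form a null set in $\mathcal H_{n+1}$. Almost every target therefore requires $m>\sqrt{2n}-3/2$, and Eq. (2) follows from Theorem 2.

### B. Probability of a pattern

We now prove Theorem 2. The bound cannot come from multiplying single-mode optima. One Gaussian mode gives one photon with probability at most $3\sqrt3/(4e)<1/2$, yet a twin beam gives $(1,1)$ with probability $1/4$ (see Ref. [17] for this non-multiplicativity). Products of twin beams show that the theorem is sharp for every even $m$.

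We need three facts, proved in Appendix B.

**(F1)** For every single-mode Gaussian state $\sigma$ and every $N\ge1$, $\langle N|\sqrt\sigma|N\rangle\le1/2$.

**(F2)** Let $0\le M\le\Lambda$ be a real $2l\times2l$ matrix whose $2\times2$ diagonal blocks are identities, and let $0<\gamma\le1/8$. There is a set $X$ of $\lfloor\gamma^2l/(12\Lambda)\rfloor$ blocks whose principal submatrix satisfies $M_X\le1+4\gamma$.

**(F3)** Let $\rho_V$ be the $a$-mode Gaussian state with covariance $V$ and a fixed mean. For $\eta>0$ and real $\Sigma\ge0$,
$$\rho_V\le(1+\eta)^{2a}\exp\Big(\frac{\|V\|\operatorname{tr}\Sigma}{2\eta}\Big)\,\rho_{(1+\eta)V+\Sigma}.$$

We may trace out every mode that does not register a photon. Mixed Gaussian states are mixtures of pure ones. It therefore suffices to bound $F(\mathbf n)=\sup_G|\langle\mathbf n|G\rangle|^2$, where $G$ is a normalized pure Gaussian state and all $m$ entries of $\mathbf n$ are positive.

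*Splitting the modes.* Divide the modes into sets $X$ and $Y$, with reduced states $\rho_X$ and $\rho_Y$. The Schmidt decomposition and the Cauchy–Schwarz inequality give
$$|\langle\mathbf n|G\rangle|^2\le\langle\mathbf n_X|\sqrt{\rho_X}|\mathbf n_X\rangle\,\langle\mathbf n_Y|\sqrt{\rho_Y}|\mathbf n_Y\rangle. \tag{11}$$
A similar step is used for stabilizer states in Ref. [18]. The Fock matrix elements of $\sqrt{\rho_Y}$ are the amplitudes of the canonical purification of $\rho_Y$, which is Gaussian. Hence
$$\langle\mathbf n_Y|\sqrt{\rho_Y}|\mathbf n_Y\rangle\le F(\mathbf n_Y,\mathbf n_Y)^{1/2}, \tag{12}$$
and likewise for $X$. Let $X$ collect the modes with one particular count. By induction on the number of distinct counts, it is then enough to treat patterns $(N,\dots,N)$.

Fix $N\ge1$, and write $F_m$ for the value of $F$ on $m$ modes. Since $F_{m+m'}\ge F_mF_{m'}$, Fekete's lemma gives a number $\kappa$ with $F_m\le\kappa^m$ and $\ln(\kappa^m/F_m)=o(m)$. We must show that $\kappa\le1/2$. The plan is to find many nearly independent modes and apply (F1) to them.

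*Bounding the energy.* Choose $G$ with pattern probability at least $F_m/2$. Apply the filter $t^{\hat n}$ with $0<t\le1$, where $\hat n$ is the total photon number, and renormalize. The state remains Gaussian. The derivative of the log-probability with respect to $\ln t$ is $2(mN-\langle\hat n\rangle)$, as in the mean-matching condition of Refs. [7,11].

Since $\langle\hat n\rangle\to0$ as $t\to0$, we can reach $\langle\hat n\rangle\le mN$ without lowering the probability. The covariance matrix then satisfies $\operatorname{tr}V\le\Gamma m$, where $\Gamma=4N+2$.

*Bounding the squeezing.* Up to an interferometer and a displacement, $G$ is a product of squeezed vacua with variances $s_i\ge1$ and $1/s_i$. Fix $T>1$, and write $\ln_+=\max(\ln,0)$. Because
$$\int_1^T\sum_i\ln_+(s_i/R)\,dR\le\sum_is_i\le\Gamma m,$$
some $R\in[1,T]$ satisfies $\sum_i\ln_+(s_i/R)\le\Gamma m/(R\ln T)$.

A squeezed vacuum of variance $s>R$ is a positive superposition of displaced squeezed vacua of variance $R$. Comparing the integrals of the wavefunctions shows that the total weight is $(s/R)^{1/4}$. Expand all such factors and keep the best term. We obtain a pure Gaussian state with $V\le R$, $\operatorname{tr}V\le\Gamma m$, and pattern probability at least
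$$\frac{F_m}{2}\exp\Big(-\frac{\Gamma m}{2R\ln T}\Big). \tag{13}$$

*Selecting nearly independent modes.* In this state, $l\ge m/2$ modes have a $2\times2$ covariance block of trace at most $2\Gamma$. Each block has determinant at least 1, so its spectrum lies in $[1/(2\Gamma),2\Gamma]$. Restrict $V$ to these modes, and let $V^0$ be its block-diagonal part.

Apply (F2) to $(V^0)^{-1/2}V(V^0)^{-1/2}$ with $\Lambda=2\Gamma R$. This gives a set $X$ of
$$a\ge\frac{\gamma^2m}{48\Gamma R}-1$$
modes with $V_X\le(1+4\gamma)V^0_X\le3\Gamma$.

Now use (F3) with $\eta=\sqrt\gamma$ and $\Sigma=(1+\eta)[(1+4\gamma)V_X^0-V_X]$. Since $V_X$ and $V^0_X$ have the same trace, $\operatorname{tr}\Sigma\le16\Gamma\gamma a$. We find
$$\rho_X\le e^{2\zeta a}\sigma,\qquad\zeta=(1+12\Gamma^2)\sqrt\gamma.$$
The covariance of $\sigma$ is proportional to $V_X^0$, so $\sigma$ is a product of single-mode Gaussian states. The square root is operator monotone, and (F1) therefore bounds the first factor in Eq. (11) by $(e^\zeta/2)^a$. By Eq. (12), the second factor is at most $\kappa^{m-a}$.

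Comparison with Eq. (13) gives
$$a\,[\ln(2\kappa)-\zeta]\le\ln\frac{2\kappa^m}{F_m}+\frac{\Gamma m}{2R\ln T}.$$
Suppose that $\kappa>1/2$, and fix $\gamma$ so small that the bracket is positive. Multiply by $R/m$, use $R\le T$, and let $m\to\infty$:
$$\frac{\gamma^2}{48\Gamma}[\ln(2\kappa)-\zeta]\le\frac{\Gamma}{2\ln T}.$$
This fails for large $T$. Hence $\kappa\le1/2$, which completes the proofs of Theorems 1 and 2. ∎

## V. Resource farms and gate teleportation

A resource farm [5] runs gadgets in parallel. It fails with probability at most $\epsilon$ once it contains $\lceil\ln\epsilon/\ln(1-p)\rceil$ of them. By Theorem 1, for $\epsilon\le1/2$,
$$2^{\sqrt{2n}+O(n^{1/3})}\ln(1/\epsilon)$$
gadgets suffice for every target and are necessary for almost every target.

The architecture also gives arbitrary gates on $\mathcal H_d$. Attach two decoders with $L=\lfloor\frac23\log_2d\rfloor$ and $q=\lceil d/2^L\rceil$, and let the dictionary list all pairs of their input strings. Then $D\le(d+d^{2/3})^2$, so Sec. III prepares any state of $\mathcal H_d\otimes\mathcal H_d$ with probability at least $2^{-\sqrt2\,d-O(d^{2/3})}$.

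For a unitary $U$ on $\mathcal H_d$, prepare the state proportional to $\sum_{j<d}\tau^{-j/2}\,U|j\rangle\otimes|j\rangle$, with $\tau=1-1/d$. Project its second mode and the input onto $\sqrt{1-\tau}\sum_j\tau^{j/2}|j,j\rangle$. This applies $U$ exactly, and the projection succeeds with probability at least $1/(ed^2)$.

### Examples

A scheme that starts from Gaussian light and adds or subtracts $n$ photons one at a time has at least $n$ nonzero counts. By Theorem 2 its probability is at most $2^{-n}$, however it is tuned. Our gadget gains a factor of at least $2^{n-O(\sqrt n)}$ for every target. The advantage observed at $n=3$ in Ref. [5] thus becomes exponential in $n$.

The weak cubic phase state of Ref. [5] has Bargmann function proportional to $1+ia(z^3+3z)/\sqrt6$, with $a\ne0$. With one firing detector, a cubic output in Eq. (10) is proportional to $(z+b)^3+3A(z+b)$. If its $z^2$ term vanishes, so does its constant term. At least two detectors must therefore fire, and $p\le1/4$ for every gadget. A farm for the exact state with success probability $99.5\%$ needs at least 19 gadgets.

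## VI. Conclusion

We have shown that the best probability $P_n$ that a gadget can guarantee on the first $n+1$ Fock states satisfies
$$\log_2(1/P_n)=\sqrt{2n}+O(n^{1/3}),$$
and that almost every target obeys the same law. Special targets, such as Fock states, can be much cheaper.

The construction is asymptotic. Its constants are large, and it does not improve on the numerically optimized circuits at $n=3$. We have also assumed lossless components. The upper bound holds for every $n$, but it concerns exact preparation with one accepted pattern. We have not determined how much is gained by allowing a fixed infidelity or by accepting many patterns.

## Appendix A: The doubling stage

We use the coordinate $x$ in which $|j\rangle$ is the Hermite function $h_j(x)\propto H_j(x)e^{-x^2/2}$. Put $\beta_j=\binom{2j}{j}4^{-j}$, so that $h_{2j}(0)^2=\beta_j/\sqrt\pi$. The normalized squeezed vacuum onto which we project is
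$$[\pi(1-\tau^2)]^{1/4}\langle x=0|\,\tau^{\hat n/2}.$$
The beamsplitter conserves photon number, so the second step of the stage equals
$$[\pi(1-\tau^2)]^{1/4}\;\tau^{-\hat n/2}\,\mathcal M\,\tau^{(\hat n_1+\hat n_2)/2},\qquad(\mathcal Mf)(x)=f\big(x/\sqrt2,\,x/\sqrt2\big).$$
The prefactor is at least $N^{-1/4}$. The factor $\tau^{-\hat n/2}$ does not decrease norms. The rightmost factor preserves the input space and is at least $\tau^N\ge1/4$ on it. It remains to bound $\mathcal M$ from below.

An input has the form $f=A\otimes h_N+B\otimes h_{N-1}$ with $A,B\in\mathcal H_N$. Put $\Phi=Ah_N+Bh_{N-1}$. Then $\mathcal Mf=\Phi(x/\sqrt2)$ is $e^{-x^2/2}$ times a polynomial of degree below $2N$, so it lies in $\mathcal H_{2N}$. Since $|h_j|\le1$, we have $\sup|\Phi|^2\le2N\|\mathcal Mf\|^2$.

We recover $A\pm B$ by Gauss-type quadrature [19]. Consider the symmetric tridiagonal $N\times N$ matrix with off-diagonal entries $\sqrt{j/2}$, $1\le j<N$, whose diagonal vanishes except for a last entry $\pm\sqrt{N/2}$. By the Hermite recurrence, its eigenvalues $x_i$ satisfy $h_N(x_i)=\pm h_{N-1}(x_i)$, and its eigenvectors are $(h_j(x_i))_{j<N}$. The row sums give $|x_i|\le\sqrt{2N}$.

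At these points $\Phi=(A\pm B)h_N$. Orthogonality of the eigenvectors gives
$$\|A\pm B\|^2=\sum_i\frac{|(A\pm B)(x_i)|^2}{\sum_{j<N}h_j(x_i)^2}\le\frac{2N^2\|\mathcal Mf\|^2}{\min_ih_N(x_i)^4}. \tag{A1}$$

To bound the denominator we use Sonin's function [19],
$$Z(x)=h_N(x)^2+\frac{h_N'(x)^2}{2N+1-x^2}.$$
The oscillator equation gives $Z'=2xh_N'^2/(2N+1-x^2)^2$, so $Z(x_i)\ge Z(0)$. The identity $h_N'=\sqrt{2N}\,h_{N-1}-xh_N$ gives
$$Z(x_i)\le(1+8N)\,h_N(x_i)^2,\qquad Z(0)\ge\frac{2\beta_{\lfloor N/2\rfloor}}{3\sqrt\pi}\ge\frac1{C\sqrt N}.$$
Hence $h_N(x_i)^2\ge N^{-3/2}/C$. Adding Eq. (A1) for the two signs yields $\|f\|^2\le CN^5\|\mathcal Mf\|^2$. The input and output spaces both have dimension $2N$, so the stage is a bijection with the stated bound.

## Appendix B: Estimates for Gaussian states

### 1. Proof of (F1)

The operator $\sqrt\sigma$ is proportional to a Gaussian state and has unit Hilbert–Schmidt norm. After a phase rotation, that state has covariance $\operatorname{diag}(s_1,s_2)$ and mean $(d_1,d_2)$. Put
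$$\lambda_i=\frac{s_i-1}{s_i+1},\qquad\xi_i=\frac{d_i^2}{2(s_i+1)}.$$
The uncertainty relation reads $\lambda_1+\lambda_2\ge0$. The overlap of the Wigner functions of $\sqrt\sigma$ and $t^{\hat n}$ gives the generating function of $K_N=\langle N|\sqrt\sigma|N\rangle$:
$$\sum_NK_Nt^N=\prod_{i=1}^2\frac{(1-\lambda_i^2)^{1/4}}{\sqrt{1-\lambda_it}}\exp\Big[-\xi_i\frac{1-t}{1-\lambda_it}\Big]. \tag{B1}$$

*The case $N=1$.* Order $\lambda_1\le\lambda_2$, and put $u=(\lambda_1+\lambda_2)/2$, $v=1-\lambda_1$ and $\xi=\xi_1+\xi_2$. Then
$$K_1\le[(1-\lambda_1^2)(1-\lambda_2^2)]^{1/4}\,e^{-\xi}(u+v\xi).$$
If $u\ge v$, the maximum is at $\xi=0$, and $K_1\le u\sqrt{1-u^2}\le1/2$.

Otherwise $e^{-\xi}(u+v\xi)\le ve^{u/v-1}$. With $w=1+2u/v\in[1,3]$ and $y=wv=1+\lambda_2\in(0,2)$,
$$K_1^4\le w^{-6}e^{2w-6}\,y^6(2-y)(2w-y)\le3(5w-4)\,w^{-6}e^{2w-6}.$$
The second step uses $2w-y=(2-y)+2(w-1)$, together with $y^6(2-y)^2<3$ and $y^6(2-y)<15/2$.

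The derivative of the last expression has the sign of $10w^2-33w+24$. Its maximum on $[1,3]$ is therefore at $w=(33-\sqrt{129})/20\in(1.08,1.09)$ or at $w=3$. The values there are at most $4.35\cdot1.08^{-6}e^{-3.82}<0.061$ and $33/729$. Both are below $1/16$.

*The case $N\ge2$.* Each factor in Eq. (B1) is the overlap of $e^{tz^2/2}=\sum_j\sqrt{\beta_j}\,t^j|2j\rangle$ with the normalized state proportional to $\exp[\lambda_iz^2/2+\sqrt{2\xi_i(1-\lambda_i)}\,z]$. If $a_j$ and $a'_j$ are the Fock amplitudes of these two states,
$$K_N=\sum_{j=0}^N\sqrt{\beta_j\beta_{N-j}}\;a_{2j}\,a'_{2N-2j}.$$

Define $w_j=\frac{\sqrt3}4(1+\varepsilon_j)$. Here $\varepsilon_N=1$, $\varepsilon_1=1/6$ if $N=2$, and all other $\varepsilon_j$ vanish. The sequence $\beta_j=1,\frac12,\frac38,\dots$ decreases, so $\beta_j\beta_{N-j}\le w_jw_{N-j}$. By Cauchy–Schwarz it suffices to show that $\sum_{j\le N}w_j|a_{2j}|^2\le1/2$ for every pure Gaussian state $\mathsf S\mathsf D(\alpha)|0\rangle$.

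Put $y=1-e^{-|\alpha|^2}$. Squeezing preserves parity, so the even part of this state is $\sqrt{1-y}\,\mathsf S|0\rangle$ plus an orthogonal vector of norm $y/\sqrt2$. A squeezed vacuum has probabilities $\beta_j\lambda^{2j}\sqrt{1-\lambda^2}$ for some $|\lambda|<1$. These are below $0.1925$ for $j=1$ and below $0.1074$ for $j\ge2$. Their sum with weights $\varepsilon_j$ is therefore $\vartheta^2<0.14$.

Since $\varepsilon_j\le1$, the triangle inequality gives
$$\begin{aligned}\frac4{\sqrt3}\sum_{j\le N}w_j|a_{2j}|^2&\le1-y+\frac{y^2}2+\Big(\vartheta\sqrt{1-y}+\frac y{\sqrt2}\Big)^2\\&=(1+\vartheta^2)(1-y)+y\big(y+\vartheta\sqrt{2(1-y)}\big)\le1+\vartheta^2.\end{aligned}$$
The last step uses $y+\vartheta\sqrt{2(1-y)}\le1+\vartheta^2/2$. Finally, $1.14\cdot\sqrt3/4<1/2$. ∎

### 2. Proof of (F2)

We adapt the barrier method of Batson, Spielman and Srivastava [20]. Write the blocks of $M$ as $Q_i^TQ_j$, so that $Q_i^TQ_i=\mathbb 1_2$ and $\sum_iQ_iQ_i^T\le\Lambda$. We choose blocks one at a time, and let $B_j$ be the sum of $Q_iQ_i^T$ over the first $j$ choices. Put
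$$h=\frac{6\Lambda}{\gamma l},\qquad u_j=\frac1{1-2\gamma}+jh,\qquad\phi_j=\operatorname{tr}\big[(u_j-B_j)^{-1}-u_j^{-1}\big].$$
We maintain $B_j<u_j$ and $\phi_j\le2j/\gamma$, both of which hold for $j=0$.

Suppose they hold for some $j<\gamma^2l/(12\Lambda)$. Put $H=(u_{j+1}-B_j)^{-1}$ and $Y_s=H^s-u_{j+1}^{-s}\ge0$ for $s=1,2$. For $\mu\ge0$, the function $(u-\mu)^{-1}-u^{-1}$ is convex on $u>\mu$. Hence
$$\operatorname{tr}Y_1+h\operatorname{tr}Y_2\le\phi_j.$$

We have $\sum_i\operatorname{tr}Q_i^TY_sQ_i\le\Lambda\operatorname{tr}Y_s$, and at least $l/2$ blocks are unused. By Markov's inequality, some unused block $Q$ satisfies $\operatorname{tr}Q^TY_sQ\le(6\Lambda/l)\operatorname{tr}Y_s$ for both $s$. For this choice,
$$Q^THQ\le1-2\gamma+\frac{12\Lambda j}{\gamma l}\le1-\gamma,$$
so $B_{j+1}<u_{j+1}$. The Woodbury identity gives
$$\phi_{j+1}=\operatorname{tr}Y_1+\operatorname{tr}\big[(1-Q^THQ)^{-1}Q^TH^2Q\big]\le\operatorname{tr}Y_1+h\operatorname{tr}Y_2+\frac2\gamma\le\phi_j+\frac2\gamma.$$

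After $a=\lfloor\gamma^2l/(12\Lambda)\rfloor$ steps, $B_a<(1-2\gamma)^{-1}+\gamma/2\le1+4\gamma$. The matrices $B_a$ and $M_X$ have the same nonzero eigenvalues. ∎

### 3. Proof of (F3)

Take the mean to be zero, and pass to the Williamson frame. Thus $V=S(\bigoplus_i\nu_i\mathbb 1_2)S^T$, with $S$ symplectic and $\nu_i\ge1$. In this frame $\Sigma$ becomes $\tilde\Sigma=S^{-1}\Sigma S^{-T}$. Since $\|S^{-1}\|=\|S\|$ and $SS^T\le V$, we have $\operatorname{tr}\tilde\Sigma\le\|V\|\operatorname{tr}\Sigma$.

Write $\rho_\nu$ for the thermal state of variance $\nu$. A coherent state satisfies $\langle\alpha|\rho_{1+\eta}^{-1}|\alpha\rangle=(1+\eta/2)e^{2|\alpha|^2/\eta}$. The inequality $|v\rangle\langle v|\le\langle v|\rho^{-1}|v\rangle\rho$ therefore gives
$$e^{-2|\alpha|^2/\eta}\,|0\rangle\langle0|\le(1+\eta)\,\mathsf D(\alpha)\rho_{1+\eta}\mathsf D(\alpha)^\dagger.$$

Apply a random Gaussian displacement of covariance $(\nu-1)\mathbb 1_2$ to both sides. Its distribution is at most $1+\eta$ times the one with covariance $(1+\eta)(\nu-1)\mathbb 1_2$. Hence
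$$e^{-2|\alpha|^2/\eta}\rho_\nu\le(1+\eta)^2\,\mathsf D(\alpha)\rho_{(1+\eta)\nu}\mathsf D(\alpha)^\dagger.$$

Take the tensor product over the $a$ modes, and average over Gaussian displacements of covariance $\tilde\Sigma$. The right side becomes $(1+\eta)^{2a}\rho_{(1+\eta)V+\Sigma}$. The mean of $|\alpha|^2$ is $\operatorname{tr}\tilde\Sigma/4$, so by Jensen's inequality the left side is at least $e^{-\operatorname{tr}\tilde\Sigma/(2\eta)}\rho_V$. ∎

## References

[1] S. Lloyd and S. L. Braunstein, Phys. Rev. Lett. **82**, 1784 (1999).

[2] D. Gottesman, A. Kitaev and J. Preskill, Phys. Rev. A **64**, 012310 (2001).

[3] M. Dakna, J. Clausen, L. Knöll and D.-G. Welsch, Phys. Rev. A **59**, 1658 (1999).

[4] J. Fiurášek, R. García-Patrón and N. J. Cerf, Phys. Rev. A **72**, 033822 (2005).

[5] K. K. Sabapathy, H. Qi, J. Izaac and C. Weedbrook, arXiv:1809.04680.

[6] D. Su, C. R. Myers and K. K. Sabapathy, arXiv:1902.02323.

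[7] M. Fernández *et al.*, arXiv:2612.10889.

[8] A. Aralov *et al.*, arXiv:2507.19397.

[9] F. Hanamura *et al.*, arXiv:2509.06255.

[10] J. Fiurášek, arXiv:2510.01951 and arXiv:2604.25910.

[11] V. Kuchař and J. Fiurášek, arXiv:2611.36011.

[12] G. H. Low, V. Kliuchnikov and L. Schaeffer, arXiv:1812.00954.

[13] C. Weedbrook *et al.*, Rev. Mod. Phys. **84**, 621 (2012).

[14] R. Bhatia, *Matrix Analysis* (Springer, 1997).

[15] J. Etesse, B. Kanseri and R. Tualle-Brouri, arXiv:1409.0852.

[16] E. Knill, R. Laflamme and G. J. Milburn, Nature **409**, 46 (2001).

[17] O. Hahn, R. Takagi, G. Ferrini and H. Yamasaki, arXiv:2404.07115.

[18] S. Bravyi *et al.*, Quantum **3**, 181 (2019).

[19] G. Szegő, *Orthogonal Polynomials*, 4th ed. (AMS, 1975).

[20] J. Batson, D. A. Spielman and N. Srivastava, SIAM J. Comput. **41**, 1704 (2012).
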